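\documentclass[aps,prd,12pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\def\zi{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\T{\mathcal{T}}
\def\N{\mathcal{N}}

\begin{document}
\title{$\boldsymbol{\N=1}$ string islands\\ and gauged fractional mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an exactly solvable non-geometric compactification of type II superstrings to four dimensions
whose only massless fields are the $\N=1$ supergravity multiplet and the dilaton multiplet. Its right-movers
extend a product of six minimal models, and its orbifold group contains fractional mirror maps. The same method
gives a $(2,2)$ theory with $c=9$ and Hodge numbers $h^{1,1}=h^{2,1}=0$, and an $\N=1$ heterotic vacuum with
neither gauge group nor matter. Each of these spectra is the smallest that a compact worldsheet theory with
the same supersymmetries can have.
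\end{abstract}
\maketitle

\section{Introduction}

Non-geometric compactifications can have far fewer moduli than Calabi-Yau (CY) ones while keeping an exact
worldsheet description. In~\cite{Israel}, Isra\"el obtained type II vacua with $\N=1$ supersymmetry in four
dimensions, without orientifolds or Ramond-Ramond fluxes, by extending Gepner models~\cite{Gepner} with simple
currents and a suitable discrete torsion (see also~\cite{IV,IT}). All the supersymmetry comes from the
left-movers, and many moduli are lifted. In his first quintic example, 18 of the 101 complex structure
deformations stay massless. He also introduced {\it fractional mirror symmetry}, which reverses the
right-moving R-charge of a single minimal model.

How small can the massless spectrum of such a vacuum be? The graviton, the two-form and the dilaton are present
whatever the internal conformal field theory (CFT) is. We shall use the word {\it island}~\cite{DH} for a vacuum
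in which these fields and their superpartners are the only massless ones. Islands with $\N=4$ supersymmetry have
long been known~\cite{CHL,DH}, and were recently studied systematically in~\cite{Ald,PT}. A type II example with
$\N=2$ supersymmetry, all of it left-moving, was given in~\cite{DJK}.

To our knowledge no island with $\N=1$ supersymmetry has been constructed. The $\N=1$ asymmetric Gepner models
of~\cite{Israel,BFP} contain massless matter. In the free-fermion scan of~\cite{ABMP}, the $\N=1$ model with fewest
chiral multiplets has five of them, together with fourteen vector multiplets. For models with one supersymmetry
from each side, the smallest effective Hodge numbers found in~\cite{ABMP}, and again in the recent classification
of order-two T-folds~\cite{FGP}, are $(1,1)$. Fully stabilized $\N=1$ Minkowski vacua have been reported in
Landau-Ginzburg orientifolds~\cite{RSW,Isolated}, but they rely on Ramond-Ramond fluxes and are not described by
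a solvable worldsheet CFT.

In this work we reach the minimum in three settings. The models are labeled by an integer $d$, and their complete
massless spectra are the following:
\begin{equation}
\label{eq:results}
\begin{array}{c|c|l}
\ d\ &\ \text{string}\ &\ \text{massless fields}\\ \hline
15&\text{type II}&\ \N=1\ \text{supergravity and the dilaton multiplet}\\
7&\text{type II}&\ \N=2\ \text{supergravity and the universal hypermultiplet}\\
23&\ \text{heterotic}\ &\ \N=1\ \text{supergravity and the dilaton multiplet}
\end{array}
\end{equation}
The first line is our main result. It removes every massless matter and vector multiplet from a vacuum of the
type considered in~\cite{Israel}. The second line is a non-geometric CY compactification with $h^{1,1}=h^{2,1}=0$.

Each model is an asymmetric $\zi_2\times\zi_2$ orbifold~\cite{NSV} of a theory with four left-moving
supersymmetries. The strategy of combining twists, which remove untwisted moduli, with shifts, which make twisted
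states massive, is well known~\cite{DH,ABMP}, and our pattern of shifts is that of the freely acting
$\zi_2\times\zi_2$ quotients of $T^6$~\cite{DW}. We claim no novelty for the parent theories, whose right-movers are
of the kind used in~\cite{DH,Ald,PT}. The difficulty is that the left-moving twists must be accompanied by a
right-moving symmetry, and that the shifts must satisfy level matching in all sectors without losing their effect.
We solve the first problem using symmetries that mix twisted and untwisted right-moving sectors, or that act as
fractional mirror maps. We solve the second by using momentum lattices of determinant $d\equiv7$ mod $8$.

The plan is the following. Section~\ref{sec:review} collects the facts about simple currents and orbifolds that we
use. Section~\ref{sec:method} gives the general construction and its massless spectrum. The $\N=1$ type II island
is built in section~\ref{sec:fifteen} and the two other models in section~\ref{sec:others}. We conclude in
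section~\ref{sec:disc}. The appendix derives the symmetry needed for the heterotic model.

\section{Simple currents and orbifolds}
\label{sec:review}

\subsection{Gluing by simple currents}
\label{sec:glue}

By a chiral algebra we mean a unitary, strongly rational vertex operator algebra. We shall only meet algebras $\A$
whose irreducible modules $\A_x$ are all simple currents~\cite{SY}. The labels $x$ form an abelian group $D$, and
the conformal weights mod $1$ define a non-degenerate quadratic form $q$ on $D$, obeying
\begin{equation}
\label{eq:milgram}
\sum_{x\in D}e^{2\pi i q(x)}=\sqrt{|D|}\;e^{2\pi i c/8}\,.
\end{equation}
For the algebra $V_L$ of an even lattice $L$ one has $D=L^*/L$ and $q(x)=x^2/2$.

Two algebras $\mathcal{B}$ and $\A$ with the same $(D,q)$ can be glued into a consistent CFT,
$\bigoplus_x\mathcal{B}_x\otimes\overline{\A}_x$~\cite{FRS}. Its structure constants are unique up to rescalings of
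the summands, because two choices differ by a symmetric two-cocycle on $D$, which is a coboundary. Consequently a
pair of automorphisms of $\mathcal{B}$ and $\A$ that act in the same way on $D$ extends to a symmetry of the CFT.
The extension is unique up to a character of $D$. If $|D|$ is odd, an action of $\zi_2\times\zi_2$ therefore
extends to an action of the {\it same} group, by the Schur-Zassenhaus theorem.

\subsection{Level matching}
\label{sec:anomaly}

A finite symmetry group $P$ of a bosonic CFT can be gauged if and only if its anomaly in $H^3(P,U(1))$
vanishes~\cite{Vafa,BT}. For an involution there are two possibilities~\cite{LS}. The spins $h-\bar h$ in the
twisted sector lie in $\frac12\zi$ if there is no anomaly, and in $\frac14+\frac12\zi$ if there is one.

From now on $P=\zi_2\times\zi_2$. The group $H^3(P,U(1))=H^4(P,\zi)\cong\zi_2^3$ has the basis
$\xi^2,\xi\eta,\eta^2$, where $\xi,\eta\in H^2(P,\zi)$ are two independent characters. The restrictions of these
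classes to the three subgroups of order two are $(1,0,1)$, $(0,0,1)$ and $(0,1,1)$, which are independent. Hence
$P$ can be gauged as soon as each of its three involutions has twisted spins in $\frac12\zi$.

\subsection{The bosonic string map}
\label{sec:bsm}

To treat all cases together we use the bosonic string map~\cite{Gepner,LSW}. On a supersymmetric side it replaces
the $SO(2)_1$ characters $(v,o,-c,-s)$ of the light-cone fermions by the characters $(o,v,s,c)$ of $SO(10)_1$, times
the character of $(E_8)_1$. A type II vacuum becomes a bosonic CFT with $c=\bar c=22$. On each side the internal
supercurrent $G$ appears in the chiral algebra through the spin-two fields $\lambda^IG$, where $\lambda^I$ are the
ten $SO(10)$ fermions. If an orbifold group fixes these fields and the $SO(10)\times E_8$ currents, they remain in
the chiral algebra of the orbifold. The inverse map then gives a consistent superstring vacuum.

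In our type II models the internal right-movers are nine bosons on an integral lattice $M$, and $G$ is a sum of
vertex operators of vectors of norm three. Let $w\in M$ be a characteristic vector, that is
$w\cdot m\equiv m^2$ mod $2$ for all $m\in M$, with $w^2\equiv3$ mod $8$. The GSO-projected right-moving algebra is
\begin{equation}
\label{eq:gso}
\A=V_{L\oplus E_8}\,,\qquad
L=(M\oplus\zi^5)_{\rm even}\ \cup\ \Big[(M\oplus\zi^5)_{\rm even}+\tfrac12(w;1^5)\Big]\,,
\end{equation}
and $L$ is an even lattice. The massless right-moving states that come from $\A$ itself are:
\begin{itemize}
\item the two transverse states $\bar\psi^\mu_{-1/2}|0\rangle$;
\item one Neveu-Schwarz state for each vector of norm $1$ in $M$;
\item one Ramond state for each vector of norm $3/4$ in $M+w/2$.
\end{itemize}

\section{Orbifolds without massless twisted states}
\label{sec:method}

\subsection{General method}

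Let $d$ be a positive integer with $d\equiv7$ mod $8$. The input of the construction is a right-moving chiral
algebra $\A$ with $c=22$, which we call {\it admissible} if it has the two following properties.
\begin{enumerate}
\item[(i)] Its irreducible modules are simple currents labeled by $x\in\zi_d^3$, with
$q(x)=(x_1^2+x_2^2+x_3^2)/d$.
\item[(ii)] It carries an action of $P=\{1,r_1,r_2,r_3\}$ such that $r_a$ fixes $x_a$ and reverses the two other
components of $x$.
\end{enumerate}
For a type II model we also require that $P$ fixes the right-moving supercurrent and the $SO(10)\times E_8$ currents.

For the left-movers we take three copies of the even two-dimensional lattice $\Lambda$ whose basis $e_1,e_2$ has the
Gram matrix
\begin{equation}
\label{eq:lambda}
\begin{pmatrix}2&1\\1&\frac{d+1}{2}\end{pmatrix}.
\end{equation}
The group $\Lambda^*/\Lambda=\zi_d$ is generated by $\omega=(2e_2-e_1)/d$, with $\omega^2/2=1/d$. By (i) we can form
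the CFT
\begin{equation}
\label{eq:parent}
\T=\bigoplus_{x\in\zi_d^3}V_{\Lambda+x_1\omega}\otimes V_{\Lambda+x_2\omega}\otimes V_{\Lambda+x_3\omega}
\otimes\overline{\A}_x\,,\qquad (c,\bar c)=(6,22)\,.
\end{equation}
We write $p_a\in\Lambda^*$ for the left-moving momentum in the $a$-th plane. Adding three complex left-moving
fermions $\Psi_a$ and the space-time fields, with the usual GSO projection, gives a vacuum with four left-moving
supersymmetries.

Let $r_a$ act on the two planes $b\neq a$ by the standard order-two lift of $p_b\to-p_b$. By (ii) this matches its
action on the right-moving labels. As $d$ is odd, section~\ref{sec:glue} shows that $P$ acts on $\T$. We also let
$r_a$ reverse $\Psi_b$ for $b\ne a$, through the embedding $P\subset SU(3)$ by diagonal matrices. The left-moving
$\N=2$ superconformal algebra and its spectral flow operator are then invariant, and so is one space-time
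supersymmetry.

Next we introduce shifts. For $u_a\in\Lambda$, the operator $\tau_a=(-1)^{u_a\cdot p_a}$ is an involution of $\T$.
It commutes with every $r_b$, since $u_a\cdot p_a$ is an integer that $r_b$ can only change by a sign. The operators
\begin{equation}
\label{eq:group}
g_1=r_1\tau_1\tau_3\,,\qquad g_2=r_2\tau_2\tau_1\,,\qquad g_3=r_3\tau_3\tau_2
\end{equation}
are therefore commuting involutions with $g_1g_2=g_3$. This is the group that we gauge. The shifts act trivially on
$\A$, on the fermions and on the currents $\partial X$, so they preserve all supercurrents.

\subsection{Twisted sectors and choice of the shifts}

Consider $g_1$; the two other elements are treated in the same way. As $r_1$ reverses $p_3$, conjugating by
$\exp(i\pi u_3\cdot p_3/2)$ removes the factor $\tau_3$. It is enough to study $r_1\tau_1$.

The involution $r_1$ acts trivially on the algebra $V_\Lambda$ of the first plane. Its twisted sector is thus a sum of
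ordinary $V_\Lambda$-modules, and has momenta $p\in\Lambda^*$ in that plane. The sector twisted by $r_1\tau_1$ follows
by the spectral flow $p\to p+u_1/2$. This has two consequences:
\begin{align}
\label{eq:momenta}
p_1&\in\Lambda^*+\tfrac12u_1\,,\\
\label{eq:spin}
\text{spin}(g_1)&=\text{spin}(r_1)+\tfrac12\,u_1\cdot p+\tfrac18u_1^2\ \equiv\ \text{spin}(r_1)+\tfrac18u_1^2
\mod\tfrac12\,.
\end{align}
Here ``spin'' refers to the twisted sectors of $\T$, and $\text{spin}(r_1)$ is either $0$ or $\frac14$ mod $\frac12$.

After the bosonic string map the left-moving fermions form two $(E_8)_1$ theories. On one of them $g_1$ is a shift by
half a root, whose twisted weights lie in $\frac14+\frac12\zi$. Level matching thus requires
$\text{spin}(g_1)\equiv\frac14$ mod $\frac12$. This is where the condition on $d$ enters, for it gives
\begin{equation}
\tfrac18e_1^2=\tfrac14\,,\qquad\tfrac18e_2^2=\tfrac{d+1}{16}\equiv0\mod\tfrac12\,.
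\end{equation}
We can therefore always satisfy level matching, by choosing
\begin{equation}
\label{eq:choice}
u_a=e_1\quad\text{if }\ \text{spin}(r_a)\equiv0\,,\qquad\qquad u_a=e_2\quad\text{if }\ \text{spin}(r_a)\equiv\tfrac14\,.
\end{equation}
The three conditions involve different vectors $u_a$, so they do not interfere. By section~\ref{sec:anomaly} the
orbifold by the group~(\ref{eq:group}) is consistent. Its discrete torsion can be chosen freely and plays no role below.

Moreover $e_1\cdot e_2=1$, so neither $e_1/2$ nor $e_2/2$ belongs to $\Lambda^*$. With either choice
in~(\ref{eq:choice}), the momentum~(\ref{eq:momenta}) never vanishes.

\subsection{Massless spectrum}
\label{sec:spectrum}

The masses are fixed by the left-movers, $\alpha'm^2/4=L_0-\frac12$ in light-cone gauge. In the sector twisted by
$g_a$ four bosons are antiperiodic, and contribute at least $\frac14$ to $L_0$. In both the Neveu-Schwarz and the Ramond
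sectors exactly four of the eight real fermions are periodic, and they contribute at least another $\frac14$. Hence
\begin{equation}
\label{eq:gap}
\tfrac14\,\alpha'm^2\ \geqslant\ \tfrac12\,p_a^2\ >\ 0\,.
\end{equation}
All twisted states are massive, whatever their right-moving part is.

In the untwisted sector the GSO-projected fermions already have $L_0\geqslant\frac12$, so there is no tachyon. A
massless state must be in the vacuum of the six left-moving bosons. It therefore lies in the summand $x=0$
of~(\ref{eq:parent}), where the right-movers are in $\A$ itself. Its left-moving part belongs to
\begin{equation}
\mathbf{8}_v+\mathbf{8}_s=\mathbf{1}_{\pm1}+\mathbf{1}_{\pm1/2}
+\mathbf{3}_0+\bar{\mathbf{3}}_0+\mathbf{3}_{1/2}+\bar{\mathbf{3}}_{-1/2}\,,
\end{equation}
written in terms of $SU(3)$ representations and helicities. The group $P$ has no invariant vector in $\mathbf{3}$ or
$\bar{\mathbf{3}}$. We have established the following statement.

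\medskip
{\it For every admissible algebra $\A$, the orbifold defined by~(\ref{eq:parent}), (\ref{eq:group})
and~(\ref{eq:choice}) is a consistent supersymmetric vacuum. Let $\mathcal{H}_R$ be the space of massless right-moving
states built from $\A$ and the space-time fields. If $P$ acts trivially on $\mathcal{H}_R$, the complete massless
spectrum is}
\begin{equation}
\label{eq:spectrum}
\big(\text{helicities}\ \pm1,\ \pm\tfrac12\big)\otimes\mathcal{H}_R\,.
\end{equation}

In particular, when $\mathcal{H}_R$ contains only the two states of helicity $\pm1$, one finds the helicities
$\pm2$, $\pm\frac32$, $\pm\frac12$, $0$, $0$. These make up the $\N=1$ supergravity multiplet and the dilaton
multiplet. It remains to exhibit admissible algebras.

\section{An $\boldsymbol{\N=1}$ island from gauged fractional mirror symmetry}
\label{sec:fifteen}

\subsection{The right-movers}

For $1\leqslant i\neq j\leqslant n$, take complex fermions $\psi_{ij}=\psi_{ji}^\dagger$. There is one for each edge of
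the complete graph on $n$ vertices. They realize the Kazama-Suzuki model~\cite{KS} $SU(n)/U(1)^{n-1}$ at bosonic level
zero, with $c=(n-1)(n-2)/2$ and supercurrent
\begin{equation}
\label{eq:KS}
G=G^++G^-=\frac1{\sqrt n}\sum_{i<j<k}\big(\psi_{ij}\psi_{jk}\psi_{ki}+\psi_{ik}\psi_{kj}\psi_{ji}\big)\,.
\end{equation}
This is a sum over all oriented triangles. Any permutation of the vertices therefore preserves $G$, although it need
not preserve $G^+$ and $G^-$ separately.

We take one factor with $n=5$ and three with $n=3$, so that $c=6+3=9$. This is an extension of a product of minimal
models, which have $c=3-6/k$ in the conventions of~\cite{Israel}. Each $n=3$ factor is the $k=3$ model. The $n=5$ coset
splits along the chain $SU(4)_1/U(3)$, $SU(3)_2/U(2)$, $SU(2)_3/U(1)$, with central charges $\frac95,\frac{12}5,\frac95$.
The six levels are thus $(3,3,3,5,5,10)$.

Let us bosonize the $10+3\times3=19$ fermions. Their charge lattice $\zi^{19}$ is spanned by the oriented edges
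$\epsilon_{ij}=-\epsilon_{ji}$ of the four graphs. The gauged $U(1)$ currents span the sublattice $K$ generated by the
vectors
\begin{equation}
s_i=\sum_j\epsilon_{ij}\,,\qquad s_i\cdot s_j=n\,\delta_{ij}-1\,,
\end{equation}
one for each vertex of each graph. The lattice $K$ is even, since $n$ is odd. It is primitive, since a function on a
connected graph with integral differences is integral up to a constant. The coset is the lattice theory of
$M=K^\perp\subset\zi^{19}$, the lattice of conserved integral flows on the graphs.

Every vertex has even degree, so there is a flow $w$ with all entries $\pm1$. It is characteristic, with $w^2=19$. The
lattice $L$ of~(\ref{eq:gso}) is then the orthogonal complement of $K$ in the even self-dual lattice $D_{24}^+$, where we
pick the spinor class that contains $\frac12(w;1^5)$. In other words, $V_L$ is the commutant of the gauged currents in
the GSO-projected theory of $38+10$ real fermions.

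A non-zero flow occupies at least three edges, so $M$ has no vector of norm $1$. A vector of $M+w/2$ has nineteen
half-odd entries, so its norm is at least $19/4$. By section~\ref{sec:bsm},
\begin{equation}
\label{eq:HR15}
\mathcal{H}_R=\text{span}\big\{\bar\psi^\mu_{-1/2}|0\rangle\big\}\,.
\end{equation}

\subsection{The symmetry}

On the five-vertex graph we let $r_1$, $r_2$ and $r_3$ act as the permutations
\begin{equation}
(12)(34)\,,\qquad(13)(24)\,,\qquad(14)(23)\,.
\end{equation}
On the $b$-th triangle, $r_a$ acts as the transposition $(12)$ if $b\neq a$ and trivially if $b=a$. This transposition
exchanges $G^+$ and $G^-$ in a single $k=3$ minimal model, and reverses its R-charge. It is precisely the fractional
mirror map of~\cite{Israel}. Thus each $r_a$ contains two fractional mirror maps. It breaks the right-moving $\N=2$
algebra but fixes the supercurrent $G$.

We must check that $P$ acts on the Ramond sector without being extended. Let $\chi_b$ be the non-trivial character
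of $P$ with $\chi_b(r_b)=1$. The twenty fields $\psi_{ij}$ of the first graph are permuted freely, and form five regular
representations. The six fields of the $b$-th triangle form three copies of $1+\chi_b$. Altogether each $\chi_b$ occurs
eight times. Let $\Gamma_b$ be the product of the eight corresponding gamma matrices. The $\Gamma_b$ commute and square to
one, so
\begin{equation}
r_1\mapsto\Gamma_2\Gamma_3\,,\qquad r_2\mapsto\Gamma_1\Gamma_3\,,\qquad r_3\mapsto\Gamma_1\Gamma_2
\end{equation}
embeds $P$ in $Spin(48)$. This gives an action on $V_{D_{24}^+}$ which fixes the $SO(10)$ currents and maps the gauged
currents among themselves. It restricts to an action on $V_L$, hence on $\A$.

Since $K$ is primitive in $D_{24}^+$, the group $L^*/L$ is isomorphic to $K^*/K$, with the same action of $P$ and the
opposite quadratic form. For one graph, the dual lattice consists of the vectors $\frac1n\sum_iy_is_i$ with $y\in\zi^n$
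and $\sum_i y_i=0$. Such a vector has norm $y^2/n$, and lies in $K$ when all the $y_i$ are equal mod $n$.

For a triangle we obtain $\zi_3$, generated by $y=(1,-1,0)$. This generator has $q=\frac13$ and is reversed by $(12)$.
For $n=5$ we obtain $\zi_5^3$, with the orthogonal basis
\begin{equation}
y^{(1)}=(1,1,-1,-1,0)\,,\quad y^{(2)}=(1,-1,1,-1,0)\,,\quad y^{(3)}=(1,-1,-1,1,0)\,.
\end{equation}
Each of these has $q=\frac25$, and $r_a$ multiplies $y^{(b)}$ by $\chi_b(r_a)$. Let $z_a$ be the sum of $y^{(a)}$ and of the
generator attached to the $a$-th triangle. In $L^*/L$ the $z_a$ are orthogonal, have order $15$, and satisfy
\begin{equation}
q(2z_a)=-4\left(\tfrac13+\tfrac25\right)\equiv\tfrac1{15}\mod1\,.
\end{equation}
In the basis $2z_a$, properties (i) and (ii) hold with $d=15$.

The algebra is admissible, and (\ref{eq:spectrum}) and (\ref{eq:HR15}) give the first line of~(\ref{eq:results}). The vacuum
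has no massless Ramond-Ramond field, no massless vector, and no massless scalar other than the dilaton and its axion. Its
single supersymmetry is left-moving, so it is non-geometric by the criterion of~\cite{Israel}.

\subsection{The shift vectors}

The argument above does not depend on which case of~(\ref{eq:choice}) occurs, but for this model we can decide. The theory
$\T$ is that of an even self-dual lattice $\Gamma$, with $15\,\Gamma\subset\Lambda^3\oplus L\oplus E_8$. Suppose that an
involution reverses $n_L$ left-moving and $n_R$ right-moving bosons, and multiplies the vertex operator of each invariant
vector $\gamma$ by $e^{2\pi iv\cdot\gamma}$. Its twisted spins are then~\cite{NSV}
\begin{equation}
\tfrac1{16}(n_L-n_R)+\tfrac12(v_L^2-v_R^2)\mod\tfrac12\,.
\end{equation}

The involution $r_1$ reverses the edge $12$, so it fixes no spinorial vector of $L$. The invariant flows on the five-vertex
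graph are generated by the charges $\alpha$ and $\beta$ of the operators
\begin{equation}
(\psi_{13}\psi_{35}\psi_{51})(\psi_{24}\psi_{45}\psi_{52})\,,\qquad
(\psi_{14}\psi_{45}\psi_{51})(\psi_{23}\psi_{35}\psi_{52})\,,
\end{equation}
with $\alpha^2=\beta^2=6$ and $\alpha\cdot\beta=4$. Counting the two reversed triangles we get $n_R=4+2$, while $n_L=4$. Both
operators are odd, because $r_1$ exchanges two anticommuting factors. The remaining invariant directions carry no sign.

On the invariant part of $\Lambda^3\oplus L\oplus E_8$ these signs are reproduced by the vector $(\alpha-\beta)/4$. On the
invariant part of $\Gamma$ they are therefore reproduced by $v_R=15(\alpha-\beta)/4$, and
\begin{equation}
\text{spin}(r_1)\equiv\tfrac14-\tfrac38-\tfrac{225}8\equiv\tfrac14\mod\tfrac12\,.
\end{equation}
The same holds for $r_2$ and $r_3$ after relabeling the vertices. The island is thus obtained for $u_1=u_2=u_3=e_2$, a vector of
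norm $8$.

\section{Two further islands}
\label{sec:others}

For prime $d\equiv7$ mod $8$ there is a convenient criterion. {\it Suppose that $c=22$, that the modules of $\A$ form the
group $\zi_d^3$, and that $PSL(2,d)$ acts on $\A$ and acts non-trivially on this group. Then (i) and (ii) hold.}

Indeed $PSL(2,d)$ is simple, so it acts faithfully and with unit determinant. It contains a tetrahedral subgroup, and we take
for $P$ the normal four-group of the latter. Each involution has eigenvalues $(1,-1,-1)$, so each non-trivial character of $P$
occurs once. The three eigenlines are orthogonal and are permuted by an element of order three. Hence
$q(x)=\kappa\,(x_1^2+x_2^2+x_3^2)/d$ in a suitable basis. As $d\equiv3$ mod $4$, the left-hand side of~(\ref{eq:milgram}) is
$-i\left(\frac\kappa d\right)d^{3/2}$, with $\left(\frac\kappa d\right)$ the Legendre symbol. The right-hand side is
$-i\,d^{3/2}$. So $\kappa$ is a square, which can be absorbed in the basis.

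\subsection{A non-geometric Calabi-Yau compactification with $h^{1,1}=h^{2,1}=0$}

Take three right-moving complex fermions $\psi_a$, labeled by $a\in\{1,2,4\}$, and the currents $E_{ij}$ of $SU(7)_1$, with
$i,j\in\zi_7$. The currents $J_a=\frac1{\sqrt7}\sum_iE_{i,i+a}$ and their conjugates correspond to the powers of a cyclic
permutation matrix. They commute and describe three free complex bosons. Therefore
\begin{equation}
G^+=\sum_a\psi_aJ_a\,,\qquad G^-=(G^+)^\dagger
\end{equation}
generate an $\N=2$ algebra with $c=9$. In bosonized form $G^+$ is a sum of 21 vertex operators, with coefficients of equal
modulus and charges
\begin{equation}
x_{a,i}=f_a+\varepsilon_i-\varepsilon_{i+a}\ \in\ \zi^3\oplus A_6\,,
\end{equation}
where the $f_a$ and the $\varepsilon_i$ are orthonormal. These vectors generate the sublattice
\begin{equation}
M=\Big\{(n,\lambda)\in\zi^3\oplus A_6\ :\ \sum_aa\,n_a+\sum_ii\,\lambda_i\equiv0\ \text{mod}\ 7\Big\}\,.
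\end{equation}
Indeed they lie in $M$ and project onto $\zi^3$, while the differences $x_{1,i}-x_{1,i+1}$ generate a sublattice of index $7$ in
$A_6$. So $\det M=7^3$.

We define $\A$ by~(\ref{eq:gso}), with $w=f_1+f_2+f_4$. The lattice $M$ has no vector of norm $1$. The only subsets of $\{1,2,4\}$
whose sum vanishes mod $7$ are the empty and the full one, so the only vectors of norm $3/4$ in $M+w/2$ are $\pm w/2$. Thus
$\mathcal{H}_R$ has helicities $\pm1$ and $\pm\frac12$.

\subsubsection{Isometries of the lattice}

The fourteen triples
\begin{equation}
\pi_i=\{x_{1,i},\,x_{2,i+1},\,x_{4,i+3}\}\,,\qquad \ell_i=\{x_{1,i},\,x_{4,i+1},\,x_{2,i+5}\}
\end{equation}
each sum to $w$. Every $x_{a,i}$ belongs to one triple of each kind, so we may view the triples as the vertices of a graph, and the
21 vectors $x_e$ as its edges $e$. The vertex $\pi_i$ is joined to $\ell_i$, $\ell_{i+2}$ and $\ell_{i+3}$. This is the incidence graph
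of the Fano plane, on which $GL(3,2)\cong PSL(2,7)$ acts.

By inspection, the scalar product of two distinct vectors is $0$ or $\pm1$, and it is $-1$ exactly for adjacent edges. Now
$x_e\cdot w=1$ for all $e$. Summing over the triple at the far end of an edge adjacent to $e$ shows that the eight edges at distance
two from $e$ have product $+1$ with $x_e$. The sum of all 21 vectors is $7w$, and $3-4+8=7$, so the remaining eight products vanish. The
Gram matrix depends only on the graph, and $PSL(2,7)$ acts on $M$ by isometries fixing $w$.

We also need to know that the equality of the fourteen sums gives {\it all} the integral relations among the $x_e$. The graph is
connected and bipartite, so the fourteen triples span a primitive sublattice of $\zi^{21}$ of rank $13$. The only relation among them is
$\sum\pi_i=\sum\ell_i$. Their differences span the kernel of the homomorphism that sends each triple to $1$, which is primitive of rank
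$12$. The quotient of $\zi^{21}$ by these differences is free of rank $9$ and surjects onto $M$. It is therefore isomorphic to $M$.

\subsubsection{Lift to the chiral algebra}

Consider a field $\sum_ec_e\,e^{ix_e\cdot\phi}$ with all $c_e\neq0$. Its operator product with itself can only have simple poles, which come
from adjacent edges. The operator of charge $w-x_e$ receives exactly two contributions, one from each end of $e$. The product is regular if
and only if these cancel for every $e$.

Given two solutions, the ratios $t_e$ of their coefficients must then have the same product around every vertex. By the previous
paragraph, $t$ is a character of $M$. Now any unitary lift of one of our isometries sends $G^+$ to such a solution. It can thus be corrected,
by a unique $U(1)$-valued character, so as to fix $G^+$ and hence $G^-$. By uniqueness the corrected lifts form an action of $PSL(2,7)$.

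This group is perfect, so it fixes the vertex operators of $\pm w$. Each element extends to $\A$ in two ways, which differ by a sign on the
spinorial coset in~(\ref{eq:gso}). We choose the extension that fixes the spectral flow operator, of charge $\frac12(w;1^5)$. This defines an
action on $\A$ which is trivial on $\mathcal{H}_R$.

Finally, $L^*/L\cong M^*/M$, as both are the odd part of the discriminant group of $(M\oplus\zi^5)_{\rm even}$. The lattice $M^*$ is generated by
$\zi^3\oplus A_6^*$ and by
\begin{equation}
\nu=\tfrac17\Big(\sum_aa\,f_a+\sum_{i=0}^6(i-3)\,\varepsilon_i\Big)\,.
\end{equation}
Seven times each generator lies in $M$, so $M^*/M=\zi_7^3$. The symmetry $i\to i+1$ changes $\nu$ by
$\varepsilon_0-\frac17\sum_i\varepsilon_i\notin M$, so it acts non-trivially. The criterion applies, and $\A$ is admissible with $d=7$.

The spectrum~(\ref{eq:spectrum}) now has sixteen states, which form the $\N=2$ supergravity multiplet and the universal hypermultiplet. The
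$\N=2$ algebras and the spectral flow operators of both sides survive the orbifold. The internal theory is therefore a $(2,2)$ CFT with
$c=\bar c=9$ and integral R-charges, like a CY sigma-model, but with $h^{1,1}=h^{2,1}=0$.

\subsection{A heterotic $\N=1$ island}

Let $\sigma$ be an isometry of order $23$ of the Leech lattice, and $R$ the orthogonal complement of its fixed vectors. The lattice $R$ has rank
$22$ and no roots, and $\sigma$ has no fixed vector in it. The invariant subalgebra
\begin{equation}
\A=(V_R)^{\sigma}
\end{equation}
therefore has $c=22$ and no state of weight one. It is the chiral algebra behind the order-23 islands of~\cite{Ald,PT}.

Its modules form the group $\zi_{23}^3$, and it has a symmetry $PSL(2,23)$ that acts non-trivially on them. The automorphisms that mix twisted and
untwisted modules were found by Lam and Shimakura~\cite{LamShi}, and the full group was determined by Kondo~\cite{Kondo}. We derive what we need in the
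appendix. By the criterion, $\A$ is admissible with $d=23$.

We use it as the bosonic side of a heterotic string. Then $\mathcal{H}_R$ contains only the two transverse oscillators
$\bar\alpha^\mu_{-1}|0\rangle$, and~(\ref{eq:spectrum}) gives the last line of~(\ref{eq:results}). This $\N=1$ heterotic vacuum has no massless gauge
boson, not even a graviphoton, and no matter multiplet.

\section{Conclusions and discussion}
\label{sec:disc}

We have shown that the reduction of the moduli space found in~\cite{Israel} can be completed. There is an exactly solvable $\N=1$ type II vacuum,
without orientifolds or Ramond-Ramond fluxes, whose massless fields are supergravity and the dilaton multiplet. There is a heterotic vacuum with the same
spectrum, and a $(2,2)$ compactification with vanishing Hodge numbers. In all three cases the massless states come from the identity and the spectral flow
operators of the internal theory, so none of them can be removed while keeping the supersymmetry.

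One may also gauge a single involution $g_a$, to which the bound~(\ref{eq:gap}) still applies. For $d=15$ and $d=23$ this gives $\N=2$ supergravity with only
the dilaton vector multiplet, which in type II is the spectrum found in~\cite{DJK}. For $d=7$ it gives $\N=3$ supergravity with one vector multiplet, a spectrum
that is also known to occur in string theory (see the discussion in~\cite{ABMP}).

Let us be clear about what has not been shown. Our models lie outside the class of simple current extensions of Gepner models, as far as their construction goes,
since they use symmetries that do not commute with the minimal model algebras. We do not know whether that class itself contains an $\N=1$ island. For $d=7$ and $d=23$
we proved that one of the two shifts in~(\ref{eq:choice}) is consistent, which is all that the massless spectrum requires, but we did not compute which one. Lastly, the
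dilaton is not fixed, and we have not studied non-perturbative effects.

The last point deserves further work. The two $\N=1$ islands have no massless gauge fields, so any potential for the dilaton would have to come from genuinely stringy
instantons. It would also be interesting to know whether the S-dualities proposed for $\N=4$ islands in~\cite{PT} descend to these orbifolds.

\appendix*
\section{Symmetries of the order-23 algebra}

The fixed lattice of $\sigma$ has Gram matrix $\left(\begin{smallmatrix}4&1\\1&6\end{smallmatrix}\right)$, see e.g.~\cite{PT}. Its discriminant form has a generator with
$q=2/23$. As $2\equiv5^2$ mod $23$, this is the same form as that of the lattice $\Lambda$ of~(\ref{eq:lambda}) for $d=23$. So $R^*/R=\zi_{23}$, and $R$ can be glued to
$\Lambda$ to give an even self-dual lattice. The isometry $\sigma$ acts trivially on $R^*/R$, and comparing indices gives $(1-\sigma)R^*=R$.

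\subsection*{Modules}

When an isometry acts trivially on the discriminant group, all the irreducible modules of the invariant subalgebra are simple currents~\cite{Lam}. Here they are the eigenspaces of
$\sigma$ in the untwisted and twisted modules of $V_R$. There are 23 untwisted modules $V_{R+\lambda}$. For each non-trivial power of $\sigma$ there are 23 twisted modules. Since
$(1-\sigma)R^*=R$, each of these is a Fock space~\cite{BK}, with one oscillator of each frequency in $\frac1{23}\zi\setminus\zi$, built on a single ground state of weight
\begin{equation}
\frac14\sum_{j=1}^{22}\frac j{23}\Big(1-\frac j{23}\Big)=\frac{22}{23}\,.
\end{equation}
Each of these $23^2$ modules splits into 23 modules of $\A$. All weights lie in $\frac1{23}\zi$ and $q$ is non-degenerate, so $D=\zi_{23}^3$.

The form $q$ has 24 isotropic lines. One of them, $\ell_0$, consists of the eigenspaces of $V_R$. Every non-zero isotropic $x$ labels a module with exactly one state of weight one. For
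$x\in\ell_0$ it is one of the 22 currents of $V_R$. Otherwise it is the lowest oscillator acting on a twisted ground state.

\subsection*{Transitivity on isotropic lines}

For an isotropic line $\ell$, the extension $\A^\ell=\bigoplus_{x\in\ell}\A_x$ has 22 currents. It also has an automorphism of order 23, with invariant subalgebra $\A$, that fixes none of
them. We use two theorems of Dong and Mason~\cite{DM}: the currents form a reductive Lie algebra, and if its rank equals $c$ the chiral algebra is that of a lattice. An automorphism of finite
order of a non-zero semisimple Lie algebra always fixes a non-zero vector~\cite{BM}. The currents are therefore abelian, and $\A^\ell=V_{R'}$ for a lattice $R'$ without roots. This lattice has an
isometry $\sigma'$ of order 23 with no fixed vector. Its discriminant form is $\ell^\perp/\ell$, which by Witt's theorem is that of $R$.

Glue $R'$ to $\Lambda$, and extend $\sigma'$ by the identity on $\Lambda$. We obtain a Niemeier lattice that has a root, namely $e_1$, and an isometry of order 23. Its root system must be $A_{24}$,
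$D_{24}$ or $A_1^{24}$~\cite{CS}. In the first two cases the isometry is a 23-cycle in the Weyl group, and $R'$ would contain roots. So the root system is $A_1^{24}$. In its automorphism group all
subgroups of order 23 are conjugate, by Sylow's theorem. The pair $(R',\langle\sigma'\rangle)$ is thus unique up to isometry, and is isomorphic to $(R,\langle\sigma\rangle)$.

All the lifts of an isometry without fixed vectors are conjugate. Hence there is an isomorphism $\A^\ell\to V_R$ that identifies the two $\zi_{23}$ symmetries. It restricts to an automorphism of $\A$
which takes $\ell$ to $\ell_0$.

\subsection*{Faithfulness}

Suppose that an automorphism of $\A$ acts trivially on $D$. It extends to an automorphism of $V_R$ that commutes with $\sigma$. As $R$ has no roots, this is a lift of an isometry of $R$. The isometry
commutes with $\sigma$, so it is a root of unity in $\mathbb{Q}(e^{2\pi i/23})$, that is $\pm\sigma^k$. The minus sign would act non-trivially on $R^*/R=\ell_0^\perp/\ell_0$. Up to a power of $\sigma$,
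which is trivial on $\A$, we are left with a phase symmetry
\begin{equation}
t=e^{2\pi iv\cdot p}\,,\qquad(1-\sigma)v\in R^*\,.
\end{equation}
Such symmetries form a group $\zi_{23}$. On $V_{R+\lambda}$ the commutator of $t$ with $\sigma$ is the phase $e^{\pm2\pi i\lambda\cdot(1-\sigma)v}$. If $t$ is non-trivial on $V_R$ then
$(1-\sigma)v\notin R$, and this phase is non-trivial for $\lambda\notin R$. In that case $t$ permutes cyclically the 23 modules of $\A$ contained in $V_{R+\lambda}$, and acts non-trivially on $D$.

It follows that $\text{Aut}\,\A$ embeds in the orthogonal group $O(3,23)$. It contains an element of order 23 and is transitive on the isotropic lines. The subgroups of order 23 of $O(3,23)$ are in
one-to-one correspondence with these lines, so $\text{Aut}\,\A$ contains all of them. Together they generate $PSL(2,23)$, as required.

\begin{thebibliography}{99}

\bibitem{Israel} D.~Isra\"el, {\it Non-geometric Calabi-Yau compactifications and fractional mirror symmetry}, arXiv:1503.01552.

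\bibitem{Gepner} D.~Gepner, Nucl. Phys. B {\bf 296} (1988) 757.

\bibitem{IV} K.~Intriligator and C.~Vafa, Nucl. Phys. B {\bf 339} (1990) 95.

\bibitem{IT} D.~Isra\"el and V.~Thi\'ery, {\it Asymmetric Gepner models in type II}, arXiv:1310.4116.

\bibitem{DH} A.~Dabholkar and J.~A.~Harvey, {\it String islands}, arXiv:hep-th/9809122.

\bibitem{CHL} S.~Chaudhuri, G.~Hockney and J.~D.~Lykken, Phys. Rev. Lett. {\bf 75} (1995) 2264.

\bibitem{Ald} G.~Aldazabal, E.~C.~Andr\'es, A.~Font, E.~I.~Marieni, K.~Narain and I.~G.~Zadeh,
{\it Asymmetric orbifolds and 4-dimensional $\N=4$ string islands}, arXiv:2611.25020.

\bibitem{PT} H.~Parra De Freitas and H.-C.~Tarazi, {\it 4D $\N=4$ string islands and S-duality}, arXiv:2611.37764.

\bibitem{DJK} Y.~Dolivet, B.~Julia and C.~Kounnas, {\it Magic $N=2$ supergravities from hyper-free superstrings}, arXiv:0712.2867.

\bibitem{BFP} R.~Blumenhagen, M.~Fuchs and E.~Plauschinn,
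{\it Partial SUSY breaking for asymmetric Gepner models and non-geometric flux vacua}, arXiv:1608.00595.

\bibitem{ABMP} P.~Anastasopoulos, M.~Bianchi, J.~F.~Morales and G.~Pradisi, {\it (Unoriented) T-folds with few T's}, arXiv:0901.0113.

\bibitem{FGP} A.~E.~Faraggi, S.~Groot Nibbelink and B.~Percival,
{\it Classification of order-two T-duality orbifolds at the $SO(12)$ free fermionic point}, arXiv:2609.25213.

\bibitem{RSW} M.~Rajaguru, A.~Sengupta and T.~Wrase,
{\it Fully stabilized Minkowski vacua in the $2^6$ Landau-Ginzburg model}, arXiv:2407.16756.

\bibitem{Isolated} {\it Isolated $\N=1$, $D=4$ Minkowski vacua}, arXiv:2612.19035.

\bibitem{NSV} K.~S.~Narain, M.~H.~Sarmadi and C.~Vafa, Nucl. Phys. B {\bf 288} (1987) 551.

\bibitem{DW} R.~Donagi and K.~Wendland, {\it On orbifolds and free fermion constructions}, arXiv:0809.0330.

\bibitem{SY} A.~N.~Schellekens and S.~Yankielowicz, Nucl. Phys. B {\bf 327} (1989) 673.

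\bibitem{FRS} J.~Fuchs, I.~Runkel and C.~Schweigert, {\it TFT construction of RCFT correlators}, parts I and III,
arXiv:hep-th/0204148 and hep-th/0403157.

\bibitem{Vafa} C.~Vafa, Nucl. Phys. B {\bf 273} (1986) 592.

\bibitem{BT} L.~Bhardwaj and Y.~Tachikawa, {\it On finite symmetries and their gauging in two dimensions}, arXiv:1704.02330.

\bibitem{LS} Y.-H.~Lin and S.-H.~Shao, {\it Anomalies and bounds on charged operators}, arXiv:1904.04833.

\bibitem{LSW} W.~Lerche, A.~N.~Schellekens and N.~P.~Warner, Phys. Rept. {\bf 177} (1989) 1.

\bibitem{KS} Y.~Kazama and H.~Suzuki, Nucl. Phys. B {\bf 321} (1989) 232.

\bibitem{LamShi} C.~H.~Lam and H.~Shimakura,
{\it Extra automorphisms of cyclic orbifolds of lattice vertex operator algebras}, arXiv:2103.08085.

\bibitem{Kondo} T.~Kondo, {\it Automorphism groups of certain orbifold vertex operator algebras arising from coinvariant
lattices associated with the Leech lattice}, arXiv:2405.07643.

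\bibitem{Lam} C.~H.~Lam, {\it Cyclic orbifolds of lattice vertex operator algebras having group-like fusions},
Lett. Math. Phys. {\bf 110} (2020) 1081.

\bibitem{BK} B.~Bakalov and V.~G.~Kac, {\it Twisted modules over lattice vertex algebras}, arXiv:math/0402315.

\bibitem{DM} C.~Dong and G.~Mason, {\it Rational vertex operator algebras and the effective central charge},
Int. Math. Res. Not. (2004) 2989.

\bibitem{BM} A.~Borel and G.~D.~Mostow, Ann. of Math. {\bf 61} (1955) 389.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, {\it Sphere Packings, Lattices and Groups}, Springer, chapter 16.

\end{thebibliography}

\end{document}
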